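\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\E{{\rm E}}
\def\P{{\rm P}}
\def\re{{\rm e}}
\def\safe{\text{ safe}}
\def\con{\leftrightarrow}
\def\mcC{\mathcal{C}}
\def\mcN{\mathcal{N}}
\def\mcT{\mathcal{T}}
\def\bi{\bar{\imath}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document} \parskip=5pt plus1pt minus1pt \parindent=0pt
\title{Epidemics among households and workplaces are monotone in the overlap between the two structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the households-workplaces model of Ball, Britton and Neal, households start nested within workplaces and each individual then changes workplace with probability $\theta$. Their computations suggested that the epidemic grows with $\theta$, and they asked for a proof or a counterexample. We give a proof for a constant infectious period. For all group sizes and all contact rates, with or without global infection, the limiting final size, the probability of a major outbreak and the threshold parameter $R_*$ are non-decreasing on the whole range $0\le\theta\le1$. In particular, there is a single critical level of overlap. These facts follow from a comparison of cluster-size generating functions, which holds for a wide class of symmetric two-layer populations, and for arbitrary ones when $\theta\ge1/2$. The main tools are two correlation inequalities for percolation averaged over the random population structure, a setting in which Harris's inequality can fail.
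\end{abstract}

{\it MSC2020 subject classifications:} Primary 92D30, 60K35; secondary 60J80, 60E15.

\section{Introduction}\label{sec-intro}

Much of the transmission of a human infection takes place within small, stable groups. The households model of Ball et al.~\cite{BMST} includes one partition of the population into such groups, and the households-workplaces model (Andersson~\cite{And99}, Ball and Neal~\cite{BN02}) includes two. With two partitions a question of design arises: does it help to arrange that people who live together also work or study together? Patwardhan et al.~\cite{P23} studied this for students allocated to dorms and classes. Their simulations show milder outbreaks when the two allocations are aligned; see also Rao et al.~\cite{R26}.

Rigorous answers have so far concerned the two extremes. Ouboter et al.~\cite{OMT16} use a coupling to show that, for groups of fixed sizes and a constant infectious period, an epidemic spreads more easily when the partitions are independent than when they are nested. They also show that this can fail when group sizes vary. Related comparisons of clustered and unclustered networks are given by Miller~\cite{Miller09} and by Ball et al.~\cite{BBS13}, where whole households are rewired. In percolation theory the corresponding principle is that a graph percolates at least as easily as any graph that it covers (Benjamini and Schramm~\cite{BS96}; see Martineau and Severo~\cite{MS19} for strict inequality and Drouvill\'e~\cite{D25} for random covers).

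Ball, Britton and Neal~\cite{BBN} introduced a model that interpolates between the extremes through a parameter $\theta$, the probability that an individual leaves the workplace of its household. They determined the limiting probability $\rho$ and relative size $z$ of a major outbreak as solutions of implicit equations. In their numerical examples $z$ increases with $\theta$, and in Section~7 of~\cite{BBN} they pose the problem of proving or disproving this, along with similar statements for three other parameters. We know of no earlier result that compares two intermediate values of $\theta$.

Here we settle the problem for $\theta$ when the infectious period is constant, that is, for epidemics of Reed--Frost type. There is no restriction on the group sizes, the rates or $\theta$. Any increase in overlap, from any starting point, lowers $z$, $\rho$ and $R_*$ or leaves them unchanged. Random infectious periods and the other three parameters are not covered.

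The covering argument does not extend to intermediate $\theta$. A new mover gives up its own workplace for a typical one, and its own may have been the more dangerous of the two. The trouble is that movers are positively correlated along chains of infection. A household reached through a mover is known to have left a vacancy in its home workplace, and that vacancy has been filled by another mover. Hence the population with the larger $\theta$ is not obtained by unfolding the one with the smaller $\theta$, and any gain has to be found on average.

The proof has two parts. The first is a Harris-type inequality for percolation averaged over who moves, together with a comparison between a remainer and a mover. These hold under a condition that the branching process equations supply automatically. Their proofs are inductions that remove one element next to a given vertex set, in the spirit of van den Berg and Kahn~\cite{BK01} and van den Berg et al.~\cite{BHK06}. The second part deals with the mover through whom infection enters a group, whose presence may give some terms of the derivative in $\theta$ the wrong sign. We show that these terms are always outweighed. Throughout we use the standard device of representing a generating function by independent sources, known in percolation as a ghost field (Aizenman and Barsky~\cite{AB87}).

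Section~\ref{sec-model} describes the model and recalls what we need from~\cite{BBN}. The results are stated in Section~\ref{sec-main} and illustrated in Section~\ref{sec-illus}. The correlation inequalities are proved in Section~\ref{sec-corr} and the main results in Section~\ref{sec-proofs}. Section~\ref{sec-disc} lists what remains open.

\section{The epidemic model and its large population limit}\label{sec-model}

\subsection{The network model}\label{sec-network}

There are $n$ individuals, living in households of size $h\ge2$ and working in workplaces of size $w=dh$, where $d\ge1$ is an integer. To begin with, every workplace is a union of $d$ households. Individuals then become \emph{movers} independently with probability $\theta$; the others are \emph{remainers}. Movers keep their households, and the workplace positions that they vacate are shared out among them uniformly at random. Thus overlap is complete when $\theta=0$ and asymptotically absent when $\theta=1$.

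\subsection{The epidemic model on the network}

An infective is infectious for one unit of time, after which it is permanently immune. While infectious it contacts each housemate at rate $\beta_H/(h-1)$, each colleague at rate $\beta_W/(w-1)$ and each member of the population at rate $\beta_G/n$, according to independent Poisson processes. A susceptible who is contacted becomes infected. We assume $\beta_H,\beta_W>0$, since otherwise $\theta$ plays no role, and $\beta_G\ge0$. There is one initial infective, chosen uniformly, and $Z^{(n)}$ denotes the number ever infected.

\subsection{The tree of complexes}\label{sec-tree}

We describe the limit as $n\to\infty$ in a form that also allows other group structures. A \emph{complex} consists of $w$ \emph{positions}. Position $x$ has a household \emph{seat} $x_H$ and a workplace seat $x_W$. For a seat $v$, we write $[v]$ for its position and $\bar v$ for the other seat of that position. Two distinct seats $u,v$ of the same kind are connected by an edge, which is open with probability $p(u,v)=p(v,u)\in[0,1)$, independently of everything else. For the model of Section~\ref{sec-network},
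\begin{equation}\label{equ:p}
p(x_H,y_H)=\bigl(1-\re^{-\beta_H/(h-1)}\bigr)1_{\{x,y\text{ in the same household}\}},\qquad p(x_W,y_W)=1-\re^{-\beta_W/(w-1)}.
\end{equation}

The random structure $\mcT_\theta$ is built as follows. Take one copy of the complex. Each position is independently \emph{cut} with probability $\theta$ (its original occupant moves) and is otherwise \emph{glued}, in which case its two seats are joined. To each seat $v$ of a cut position attach a new copy of the complex, by joining $v$ to the seat $\bar v$ of the new copy. In the new copy $[v]$ is cut, and the other positions are cut or glued independently as before. Continue in this way with every seat that has not yet been joined. Each joined pair of seats is an individual.

Let $S_\theta\le\infty$ be the number of individuals in the open cluster of the occupant of a uniformly chosen seat of the first copy, and let
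\[
f_\theta(s)=\E\bigl[s^{S_\theta};\,S_\theta<\infty\bigr]\qquad(0<s<1).
\]

Suppose that~\eqref{equ:p} holds. As the infectious period is constant, local contacts between different ordered pairs are independent and have symmetric probabilities. Growing the set of individuals reached from a given one examines each pair in at most one direction, so this set is distributed as an undirected cluster. Exploring the cluster in $\mcT_\theta$ one copy at a time gives the branching process of~\cite{BBN}, Section~5.3. Thus $S_\theta$ is the limiting size of a local infectious clump, and also of a local susceptibility set, in the terminology of that paper.

We use the following results from~\cite{BBN} (Theorems~3.1 and~3.2, Remark~3.3 and Section~5.2). As $n\to\infty$, $\P(Z^{(n)}>\log n)\to\rho(\theta)$. If $\rho(\theta)>0$ then, given $Z^{(n)}>\log n$, the fraction $Z^{(n)}/n$ converges in probability to $z(\theta)$. Moreover, $\rho(\theta)=z(\theta)$. If $\beta_G=0$, then $z(\theta)=\P(S_\theta=\infty)$. If $\beta_G>0$, then the equation
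\begin{equation}\label{equ:z}
1-z=f_\theta\bigl(\re^{-\beta_Gz}\bigr)
\end{equation}
has a root in $(0,1]$ if and only if $R_*(\theta)=\beta_G\E[S_\theta]>1$. This root is unique and equals $z(\theta)$. When there is no such root, $z(\theta)=0$.

\subsection{Notation}

We write $t=1-\theta$ and $a^+=\max(a,0)$. A position is identified with the set of its two seats. For vertex sets $B$ and $D$, $\mcC(B)$ is the union of the open clusters that meet $B$, and $B\con D$ means that $\mcC(B)$ meets $D$. Braces around single vertices are omitted.

\section{Main results}\label{sec-main}

\begin{theorem}\label{thm-epidemic}
Consider the epidemic of Section~\ref{sec-model}, with any $h\ge2$, $d\ge1$, $\beta_H,\beta_W>0$ and $\beta_G\ge0$. The limiting final size $z(\theta)$, the major outbreak probability $\rho(\theta)$ and, when $\beta_G>0$, the threshold parameter $R_*(\theta)$ are non-decreasing on $[0,1]$. If $\beta_G>0$, then $z$ and $\rho$ are strictly increasing on the set where they are positive.

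Consequently there is a $\hat\theta\in[0,1]$ such that $\rho(\theta)=0$ for $\theta<\hat\theta$ and $\rho(\theta)>0$ for $\theta>\hat\theta$.
\end{theorem}

Theorem~\ref{thm-epidemic} is a consequence of a statement about clusters. Call a complex \emph{symmetric} if, for any two positions $x$ and $y$, some permutation of the positions exchanges $x$ and $y$ and preserves $p$ on both kinds of seat.

\begin{theorem}\label{thm-sym}
For a symmetric complex and any $s\in(0,1)$, $f_\theta(s)$ is non-increasing in $\theta$ on $[0,1]$. It is strictly decreasing if $p(x_H,y_H)\,p(x_W,y_W)>0$ for some $x\ne y$.
\end{theorem}

Without any symmetry, we obtain half of the range.

\begin{theorem}\label{thm-general}
For an arbitrary complex and any $s\in(0,1)$, $f_\theta(s)$ is non-increasing in $\theta$ on $[1/2,1]$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm-general} allows unequal group sizes and rates that vary from pair to pair. It does not conflict with the examples in~\cite{OMT16}, because in $\mcT_\theta$ a mover always takes the corresponding seat of another copy. Moving therefore does not change which group sizes occur together for an individual.
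\end{remark}

\section{Illustrations}\label{sec-illus}

The complex~\eqref{equ:p} is symmetric. If $x$ and $y$ share a household, transpose them. Otherwise exchange their households by an involution that takes $x$ to $y$. The same argument applies to deeper hierarchies of equal-sized groups, such as rooms within corridors and classes within schools. Spatial structure is also allowed. If the positions form a finite abelian group and both kinds of edge probability depend only on differences, then $a\mapsto x+y-a$ is a suitable permutation.

The smallest case, $h=w=2$, can be solved explicitly. Write $p_H$ and $p_W$ for the two edge probabilities and let $p_*=1-(1-p_H)(1-p_W)$. With probability $t^2$ both positions of the first copy are glued, and $\mcT_\theta$ is an isolated pair. Otherwise $\mcT_\theta$ is a doubly infinite path on which household and workplace edges alternate. Hence
\[
f_\theta(s)=t^2s(1-p_*+p_*s)+(1-t^2)\,s\,\frac{[1-p_H+p_H(1-p_W)s]\,[1-p_W+p_W(1-p_H)s]}{(1-p_Hp_Ws^2)^2}.
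\]
Here the structure seen from a mover does not depend on $\theta$ at all. So the estimates for clusters entered through a mover have no room to spare, and the proof must be exact in this case.

\section{Correlation inequalities}\label{sec-corr}

\subsection{Linked networks}

A \emph{linked network} has a finite vertex set and the following mutually independent random elements.
\begin{itemize}
\item Edges, each open with its own probability.
\item For each vertex, the event that it is a \emph{site source}, again with its own probability.
\item \emph{Links}, which are disjoint pairs $\{v,\bar v\}$ of vertices. Each end $v$ carries a number $q_v\in[0,1]$. With probability $t$ the link is \emph{glued} and acts as an open edge. With probability $\theta$ it is \emph{cut}. It then connects nothing, and each end $v$ is independently a \emph{link source} with probability $1-q_{\bar v}$.
\end{itemize}
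A set $B$ is \emph{safe} if $\mcC(B)$ contains no source of either kind. The \emph{size} of the network is its total number of vertices, edges and links.

The network is \emph{admissible} if every end $v$ of every link has the following property:
\begin{equation}\label{equ:adm}
\P(v\safe)\ge q_v\quad\text{when all site sources are switched off and the link of $v$ is deleted.}
\end{equation}
This condition does not involve the site source probabilities. It is preserved when we delete an edge, a link, or a vertex together with its edges and link, since deletions only shrink clusters and remove sources.

We shall use the following reduction. Suppose that $g$ is a site source with probability one. Delete $g$, and add a site source at $b$ whenever the edge $bg$ is open. If $g$ belongs to a link, also add a site source at $\bar g$ whenever that link is glued or makes $\bar g$ a link source. These events are independent, so the result is a smaller linked network, which is admissible if the original one is. A set not containing $g$ is safe in the new network exactly when it is safe in the old one, and its cluster is then the same. We call this \emph{removing a sure source}.

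\subsection{A Harris inequality}

\begin{lemma}\label{lem:harris}
In an admissible network, for all vertex sets $B$, $B'$ and $D$,
\[
\P(B\cup B'\safe,\ B\con D)\ge\P(B\safe,\ B\con D)\,\P(B'\safe).
\]
In particular, $\P(B\cup B'\safe)\ge\P(B\safe)\,\P(B'\safe)$.
\end{lemma}

\begin{remark}
Without links this is a familiar consequence of Harris's inequality~\cite{Harris60}. With links it needs some hypothesis. Take links $\{a,v\}$ and $\{a',v'\}$, an edge $vv'$ that is always open, no site sources, $\theta=1/2$, $q_a=q_{a'}=0$ and $q_v=q_{v'}=1$. Each of $a$ and $a'$ is safe with probability $3/4$, but both are safe with probability $1/2<9/16$.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:harris}]
Write the claim as $G(B,B')\ge G(B)F(B')$. We use induction on the size of the network, proving the claim for all site source probabilities at once.

\emph{Step 1: site sources.} As a function of the site source probability of one vertex, $G(B,B')$ is affine. The product $G(B)F(B')$ is convex, since both factors are affine and non-increasing. The difference is thus concave in each of these probabilities, so we may assume that all of them are $0$ or $1$. Suppose that $g$ is a sure source. If $g\in B\cup B'$, the right-hand side is zero. Otherwise remove $g$ and apply the induction hypothesis. From now on we assume that there are no site sources.

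\emph{Step 2: an edge meets $B$.} Let $ab$ be an edge with $a\in B$, open with probability $p$. Use the subscript $0$ for the network without it. When the edge is open, the cluster of $B$ is the cluster of $B\cup b$ in that network. By induction,
\begin{align*}
G(B,B')&=pG_0(B\cup b,B')+(1-p)G_0(B,B')\\
&\ge[pG_0(B\cup b)+(1-p)G_0(B)]F_0(B')=G(B)F_0(B'),
\end{align*}
and $F_0(B')\ge F(B')$.

\emph{Step 3: a link meets $B$.} Let $\{a,v\}$ be a link with $a\in B$. Let $\mcN_0$ be the network without this link, and let $\mcN_1$ be $\mcN_0$ with $v$ made a site source with probability $1-q_a$. Conditioning on the state of the link gives
\[
G(B,B')=tG_0(B\cup v,B')+\theta q_vG_1(B,B')
\]
and
\begin{equation}\label{equ:Fbar}
F(B')\le tF_0(B')+\theta F_1(B').
\end{equation}
Put $A_0=G_0(B\cup v)$ and $A_1=q_vG_1(B)$, so that $G(B)=tA_0+\theta A_1$. By induction and~\eqref{equ:Fbar}, with $F_0$ and $F_1$ evaluated at $B'$,
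\[
G(B,B')-G(B)F(B')\ge tA_0F_0+\theta A_1F_1-(tA_0+\theta A_1)(tF_0+\theta F_1)=t\theta(A_0-A_1)(F_0-F_1).
\]
Clearly $F_0\ge F_1$. As there are no site sources, \eqref{equ:adm} gives $F_0(v)\ge q_v$. Using the induction hypothesis once more,
\[
A_0\ge G_0(B,v)\ge G_0(B)F_0(v)\ge q_vG_1(B)=A_1.
\]

If no edge or link meets $B$, then $B$ is safe, $\mcC(B)=B$, and the claim is an equality. This completes the induction. The last assertion is the case $D=B$.
\end{proof}

\subsection{Gluing a link}

Fix a link $y=\{y_1,y_2\}$. Let $\P^{\rm g}$, $\P^{\rm c}$ and $\P^\circ$ be the laws with $y$ glued, cut and deleted, respectively, and put $F(T)=\P^\circ(T\safe)$. In the network with $y$ deleted, let
\[
T_B=\{\bar u:\ u\in y\cap\mcC(B)\}.
\]
Note that
\begin{equation}\label{equ:cut}
\P^{\rm c}(B\safe)=\E^\circ\Bigl[1_{\{B\safe\}}\prod_{u\in T_B}q_u\Bigr].
\end{equation}
The next lemma says that crossing a glued link is at least as safe as crossing into an independent copy of the network.

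\begin{lemma}\label{lem:glue}
In an admissible network, for every vertex set $B$,
\begin{equation}\label{equ:glue}
\P^{\rm g}(B\safe)\ge\E^\circ\bigl[1_{\{B\safe\}}F(T_B)\bigr]\ge\E^\circ\Bigl[1_{\{B\safe\}}\prod_{u\in T_B}F(u)\Bigr].
\end{equation}
Hence $\P^{\rm g}(B\safe)\ge\P^{\rm c}(B\safe)$ if $F(u)\ge q_u$ for both $u\in y$, and in particular if there are no site sources.
\end{lemma}

\begin{proof}
The second inequality follows from Lemma~\ref{lem:harris}, and the last sentence from~\eqref{equ:cut} and~\eqref{equ:adm}. We prove the first inequality by the same induction as before.

\emph{Step 1: site sources.} The left-hand side is affine in each site source probability. The right-hand side equals $\sum_T\P^\circ(B\safe,\ T_B=T)F(T)$, which is convex in each of them. So we may again assume that they are all $0$ or $1$. Let $g$ be a sure source. If $g\in B$, the right-hand side is zero. If $g\in y$, it equals $\P^\circ(B\safe,\ T_B=\emptyset)$, which is at most $\P^{\rm g}(B\safe)$. Otherwise remove $g$ and use induction. So assume that there are no site sources.

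\emph{Step 2: an edge meets $B$.} Condition on the edge $ab$, where $a\in B$. Apply the induction hypothesis to $B\cup b$ and to $B$ in the network without the edge, and use $F_0\ge F$.

\emph{Step 3: a link other than $y$ meets $B$.} Let this link be $\{a,v\}$, with $a\in B$, and define $\mcN_0$ and $\mcN_1$ as before. By induction,
\[
\P^{\rm g}(B\safe)\ge t\,\E_0^\circ\bigl[1_{\{B\cup v\safe\}}F_0(T_{B\cup v})\bigr]+\theta q_v\E_1^\circ\bigl[1_{\{B\safe\}}F_1(T_B)\bigr].
\]
By~\eqref{equ:Fbar}, $\E^\circ[1_{\{B\safe\}}F(T_B)]$ is at most the same expression with both $F_0$ and $F_1$ replaced by $tF_0+\theta F_1$. Also
\[
F_0(T)-F_1(T)=(1-q_a)\psi(T),\qquad\text{where}\quad\psi(T)=\P_0^\circ(T\safe,\ T\con v).
\]
The difference of the two expressions is therefore
\[
t\theta(1-q_a)\Bigl\{\E_0^\circ\bigl[1_{\{B\cup v\safe\}}\psi(T_{B\cup v})\bigr]-q_v\E_1^\circ\bigl[1_{\{B\safe\}}\psi(T_B)\bigr]\Bigr\}.
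\]
Passing from $\mcN_1$ to $\mcN_0$ can only increase the last expectation, so it suffices to prove that
\begin{equation}\label{equ:key}
\E_0^\circ\bigl[1_{\{B\cup v\safe\}}\psi(T_{B\cup v})\bigr]\ge q_v\Psi,\qquad\text{where}\quad\Psi=\E_0^\circ\bigl[1_{\{B\safe\}}\psi(T_B)\bigr].
\end{equation}

For $\{i,j\}=\{1,2\}$, define
\begin{align*}
m&=\P_0^\circ(v\safe,\ v\con y_1,\ v\con y_2),\\
c_i&=\P_0^\circ(v\safe,\ v\con y_i,\ v\not\con y_j,\ y_j\safe),\\
e_i&=\P_0^\circ(v\safe,\ v\con y_i,\ y_j\text{ not safe}),
\end{align*}
and $k_i=m+c_i+e_i=\P_0^\circ(v\safe,\ v\con y_i)$. Then $\psi(\emptyset)=0$, $\psi(y_i)=k_i$ and $\psi(y)=m+c_1+c_2$. Writing $\chi_i=1_{\{B\con y_i\}}$, we obtain
\begin{equation}\label{equ:psi}
\psi(T_B)=m\max(\chi_1,\chi_2)+c_2\chi_1+c_1\chi_2+e_2\chi_1(1-\chi_2)+e_1\chi_2(1-\chi_1).
\end{equation}
The same identity holds with $B\cup v$ in place of $B$, and we use it to bound the left-hand side of~\eqref{equ:key} term by term.

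The first three terms are multiples of indicators of the form $1_{\{B\con D\}}$. By Lemma~\ref{lem:harris}, each contributes at least $F_0(v)$ times its contribution to $\Psi$. For the fourth term, make $y_2$ a sure source. The network is still admissible, and $v$ is now safe with probability $F_0(v)-k_2$. Lemma~\ref{lem:harris} then gives
\[
\P_0^\circ(B\cup v\safe,\ B\con y_1,\ B\cup v\not\con y_2)\ge(F_0(v)-k_2)P_1,
\]
where $P_i=\P_0^\circ(B\safe,\ B\con y_i,\ B\not\con y_j)$. The fifth term is treated in the same way. Since $\Psi\ge k_2P_1+k_1P_2$, the left-hand side of~\eqref{equ:key} is at least
\[
F_0(v)\Psi-e_2k_2P_1-e_1k_1P_2\ge(F_0(v)-e_1-e_2)\Psi=\P_0^{\rm g}(v\safe)\,\Psi.
\]
The network $\mcN_0$ is smaller and has no site sources, so $\P_0^{\rm g}(v\safe)\ge\P_0^{\rm c}(v\safe)$ by induction. Together with~\eqref{equ:adm}, this gives
\[
\P_0^{\rm g}(v\safe)\ge t\,\P_0^{\rm g}(v\safe)+\theta\,\P_0^{\rm c}(v\safe)\ge q_v,
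\]
which proves~\eqref{equ:key}.

Finally, suppose that no edge and no link other than $y$ meets $B$. Then $T_B$ is deterministic, and both sides of the first inequality in~\eqref{equ:glue} equal $F(T_B)$.
\end{proof}

\section{Derivations and proofs}\label{sec-proofs}

\subsection{Reduction to a single complex}

Until Section~\ref{sec-symproof} the complex is arbitrary. Fix $s\in(0,1)$, and make each seat of $\mcT_\theta$ a site source independently with probability $1-\sqrt s$. Every individual has two seats, and an infinite cluster almost surely contains a source. So $f_\theta(s)$ is the probability that a uniformly chosen seat of the first copy is safe.

The \emph{branch rooted at} a seat $v$ is constructed like $\mcT_\theta$, except that in the first copy $[v]$ is cut and nothing is attached to $v$. Let $q_v$ be the probability that $v$ is safe in this branch. Then $0<q_v<1$, because $v$ may be a source and may be an isolated non-source.

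A branch rooted at $\bar v$ hangs from each seat $v$ of a cut position, and it acts as a source at $v$ with probability $1-q_{\bar v}$. Thus the first copy becomes a linked network, whose vertices are the seats and whose links are the positions. From now on $\P$ refers to this network, and superscripts, as in $\P^x$ and $\P^{x,y}$, list positions that are conditioned to be cut. We have
\[
f_\theta(s)=\frac{g(\theta,q)}{2w},\qquad\text{where}\quad g(\theta,q)=\sum_j\P(j\safe)
\]
and the sum is over all seats.

Let $\Phi_v(\theta,q)$ be the probability that $v$ is safe, given that $[v]$ is cut and $v$ is not a link source. Then $q=\Phi(\theta,q)$, and
\[
Q_v:=q_vq_{\bar v}=\P^{[v]}(v\safe).
\]
Deleting the link $[v]$ and switching off the site sources can only make $v$ safer than it is in the definition of $\Phi_v$. Hence \emph{the network is admissible}.

The map $\Phi$ is polynomial in $(\theta,q)$ and non-decreasing in $q$. Its $k$th iterate from $(1,\dots,1)$ gives the probability that the cluster in the branch has no source in the first $k$ generations of copies. The $k$th iterate from $(0,\dots,0)$ gives the probability that, in addition, the cluster goes no further. Both converge to $q$. So $q$ is the only fixed point with coordinates in $[0,1]$, and by compactness it is continuous in $\theta$. Hence $f_\theta(s)$ is continuous on $[0,1]$, and it suffices to consider $0<\theta<1$.

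\subsection{The derivative in $\theta$}

For seats $u$ and $v$ in different positions, and a position $y\ne[v]$, define
\[
R_{vu}=\frac{\P^{[v],[u]}(v\safe,\ v\con u)}{Q_v},\qquad X_{v,y}=\frac{\P^{[v],y}(v\safe)}{Q_v}.
\]
Thus $X_{v,y}>1$ means that cutting $y$ makes the branch rooted at $v$ safer, which is the unwanted direction. Define also
\[
Y_v=\frac{\P(v\safe\text{ with the link }[v]\text{ deleted})}{q_v},\qquad\sigma_v=\sum_j\P^{[v]}(j\safe,\ j\con v),\qquad o_v=\frac{1-q_v}{q_v}.
\]
Comparing the definitions of $Y_v$ and $\Phi_v$ gives
\begin{equation}\label{equ:Y}
Y_v-1=o_v\,\P(v\safe\text{ and }v\con\bar v,\text{ with the link }[v]\text{ deleted})\ge0.
\end{equation}

Let $M_{vu}=\partial\log\Phi_v/\partial\log q_u$, evaluated at the fixed point. A factor $q_u$ arises exactly when $[u]$ is cut and the cluster contains $\bar u\ne v$. Therefore
\[
M_{vu}=\theta R_{v\bar u}\quad([u]\ne[v]),\qquad M_{vv}=\frac{\P^{[v]}(v\safe,\ v\con\bar v)}{Q_v},\qquad M_{v\bar v}=0.
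\]
Under the conditioning that defines $\Phi_v$, the probability that a link source at $\bar u$ is the only source in $\mcC(v)$ is $q_vM_{vu}o_u$. These events are disjoint from one another and from the event that $v$ is a site source, and on all of them $v$ is not safe. Hence
\begin{equation}\label{equ:secant}
o_v>\sum_uM_{vu}o_u\qquad\text{for every seat }v.
\end{equation}
It follows that $M$ has spectral radius less than one. By the implicit function theorem $q$ is differentiable in $\theta$, and the equations
\begin{equation}\label{equ:lambda}
\lambda_u=\sigma_{\bar u}+\sum_v\lambda_vM_{vu}
\end{equation}
have a unique solution, which is positive.

For $y\ne[v]$, conditioning on the state of $y$ gives
\begin{equation}\label{equ:split}
Q_v=\theta Q_vX_{v,y}+t\,\P^{[v]}(v\safe\mid y\text{ glued}).
\end{equation}
Differentiating with respect to the cutting probability of each position in turn, we find that
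\[
\frac{\partial\log\Phi_v}{\partial\theta}=\frac1t\sum_{y\ne[v]}(X_{v,y}-1),\qquad\frac{\partial g}{\partial\theta}=-\sum_xD_x,
\]
where $D_x=\sum_j[\P(j\safe\mid x\text{ glued})-\P^x(j\safe)]$. Further, $\partial g/\partial\log q_u=\theta\sigma_{\bar u}$. Since
\[
(I-M)\frac{{\rm d}\log q}{{\rm d}\theta}=\frac{\partial\log\Phi}{\partial\theta},
\]
the chain rule and~\eqref{equ:lambda} yield
\begin{equation}\label{equ:derivative}
2w\,\frac{{\rm d}f_\theta(s)}{{\rm d}\theta}=-\sum_xD_x+\frac\theta t\sum_v\lambda_v\sum_{y\ne[v]}(X_{v,y}-1).
\end{equation}

\subsection{Four estimates}

\begin{lemma}\label{lem:est}
For every position $x$, seat $v\in x$ and position $y\ne x$, the following hold.
\begin{enumerate}
\item[(a)] $D_x\ge\sum_{u\in x}\sigma_{\bar u}(Y_u-1)\ge0$.
\item[(b)] $X_{v,y}\le Y_v$.
\item[(c)] $X_{v,y}-1\le t\sum_{u\in y}R_{vu}(1-X_{\bar u,x})^+$.
\item[(d)] If $X_{v,y}>1$, then $o_v>R_{vu}o_{\bar u}$ for each $u\in y$.
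\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:glue} to the link $x$, with $B=\{j\}$. Here $F(u)=q_uY_u$, so, arguing as for~\eqref{equ:cut},
\[
\P(j\safe\mid x\text{ glued})\ge\E^x\Bigl[1_{\{j\safe\}}\prod_{u\in x:\,j\con\bar u}Y_u\Bigr].
\]
By~\eqref{equ:Y}, the product is at least $1+\sum_{u\in x}1_{\{j\con\bar u\}}(Y_u-1)$. Now sum over $j$.

(b) Delete the link $x$, and apply Lemma~\ref{lem:glue} to the link $y$ of the remaining network. For $u\in y$ we have $F(u)\ge q_uY_u\ge q_u$, since deleting $x$ can only make $u$ safer. So $v$ is at least as safe with $y$ glued as with $y$ cut. Hence
\[
q_vY_v\ge\P^y(v\safe\text{ with }x\text{ deleted})\ge\frac{\P^{x,y}(v\safe)}{q_{\bar v}}=q_vX_{v,y}.
\]

(c) Conditioning on $x$ being cut amounts to deleting that link and adding site sources at its two seats, so the network remains admissible. Apply Lemma~\ref{lem:glue} to its link $y$. For $u\in y$,
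\[
F(u)\ge\frac{\P^{x,y}(u\safe)}{q_{\bar u}}=q_uX_{u,x}.
\]
Therefore
\begin{align*}
\P^x(v\safe\mid y\text{ glued})&\ge\E^{x,y}\Bigl[1_{\{v\safe\}}\prod_{u\in y:\,v\con u}X_{\bar u,x}\Bigr]\\
&\ge Q_vX_{v,y}-Q_v\sum_{u\in y}R_{vu}(1-X_{\bar u,x})^+.
\end{align*}
Substituting this in~\eqref{equ:split} gives (c).

(d) Condition on $x$ and $y$ being cut and on $v$ not being a link source. Then $v$ is safe with probability $q_vX_{v,y}>q_v$. With probability $q_vR_{vu}o_{\bar u}$, a link source at $u$ is the only source in $\mcC(v)$. These two events are disjoint, so $q_vR_{vu}o_{\bar u}<1-q_v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-general}}

Fix distinct positions $x$ and $y$. By Lemma~\ref{lem:est}(c), the identity $M_{vu}=\theta R_{v\bar u}$ and~\eqref{equ:lambda},
\[
\sum_{v\in x}\lambda_v(X_{v,y}-1)^+\le\frac t\theta\sum_{u\in y}(1-X_{u,x})^+\sum_{v\in x}\lambda_vM_{vu}\le\frac t\theta\sum_{u\in y}\lambda_u(1-X_{u,x})^+.
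\]
Sum over ordered pairs $(x,y)$. If $\theta\ge1/2$, then $t\le\theta$, so the positive terms of the double sum in~\eqref{equ:derivative} total no more than the absolute values of its negative terms. Also $D_x\ge0$ by Lemma~\ref{lem:est}(a). Thus the derivative is non-positive. \qed

\subsection{Proof of Theorem~\ref{thm-sym}}\label{sec-symproof}

Now let the complex be symmetric. Then $q_v$, $o_v$, $Y_v$, $\sigma_v$ and $\lambda_v$ depend only on the kind $i\in\{H,W\}$ of the seat $v$, and we index them by $i$. Write $\bi$ for the other kind. The quantities $Q_v$ and $M_{vv}$ do not depend on $v$, and $R_{vu}=R_{uv}$.

Fix a position $x$. For $y\ne x$, put
\[
X_i(y)=X_{x_i,y}=X_{y_i,x},\qquad r_i(y)=R_{x_iy_i},\qquad K_i=\theta\sum_{y\ne x}r_i(y),
\]
and let
\[
\gamma=1-M_{x_Hx_H}-\theta\sum_{y\ne x}R_{x_Hy_W}.
\]
The two expressions for $X_i(y)$ agree because $x$ and $y$ can be exchanged, and for the same reason $R_{x_Hy_W}=R_{x_Wy_H}$. Hence~\eqref{equ:secant} and~\eqref{equ:lambda} become
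\begin{equation}\label{equ:twotype}
\gamma o_i>K_io_{\bi},\qquad\gamma\lambda_i=\sigma_{\bi}+K_{\bi}\lambda_{\bi}\qquad(i=H,W).
\end{equation}
In particular, $\gamma>0$. By~\eqref{equ:derivative} and Lemma~\ref{lem:est}(a),
\begin{equation}\label{equ:symderiv}
2\,\frac{{\rm d}f_\theta(s)}{{\rm d}\theta}\le-\sum_i\sigma_{\bi}(Y_i-1)+\frac\theta t\sum_{y\ne x}\Delta(y),\qquad\text{where}\quad\Delta(y)=\sum_i\lambda_i(X_i(y)-1).
\end{equation}
We bound the size of each positive $\Delta(y)$, and then the number of them.

Suppose that $\Delta(y)>0$. Then $X_i(y)>1$ for some $i$. In Lemma~\ref{lem:est}(c) with $v=x_i$, the term with $u=y_{\bi}$ vanishes, so
\[
0<X_i(y)-1\le t\,r_i(y)\,(1-X_{\bi}(y))^+.
\]
Thus $r_i(y)>0$ and $X_{\bi}(y)<1$. In particular $i$ is unique, and we say that $y$ is \emph{$i$-bad}. Moreover,
\begin{equation}\label{equ:bad}
0<\Delta(y)\le(X_i(y)-1)\Bigl(\lambda_i-\frac{\lambda_{\bi}}{t\,r_i(y)}\Bigr).
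\end{equation}

\emph{The size of a bad term.} By Lemma~\ref{lem:est}(d), $o_i>r_i(y)o_{\bi}$. By~\eqref{equ:twotype}, $\gamma o_{\bi}>K_{\bi}o_i$. Together these give $\gamma>K_{\bi}r_i(y)$, and so
\[
\lambda_i-\frac{\lambda_{\bi}}{t\,r_i(y)}\le\lambda_i-\frac{K_{\bi}\lambda_{\bi}}{\gamma}=\frac{\sigma_{\bi}}{\gamma}.
\]
Using Lemma~\ref{lem:est}(b) in~\eqref{equ:bad}, every $i$-bad position therefore satisfies
\begin{equation}\label{equ:size}
\Delta(y)\le\frac{\sigma_{\bi}(Y_i-1)}{\gamma}.
\end{equation}

\emph{The number of bad terms.} Let $n_i$ be the number of $i$-bad positions. Suppose that $n_i\ge1$, and let $r>0$ be the least value of $r_i(y)$ among them. By~\eqref{equ:bad}, $\lambda_{\bi}<t\,r\lambda_i$. On the other hand, by~\eqref{equ:twotype},
\[
\gamma\lambda_{\bi}\ge K_i\lambda_i\ge\theta n_i\,r\lambda_i.
\]
Hence
\begin{equation}\label{equ:number}
\theta n_i<t\gamma,
\end{equation}
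and this is also true when $n_i=0$.

Substituting~\eqref{equ:size} in~\eqref{equ:symderiv} and using~\eqref{equ:number}, we conclude that
\[
2\,\frac{{\rm d}f_\theta(s)}{{\rm d}\theta}\le-\sum_{i\in\{H,W\}}\sigma_{\bi}(Y_i-1)\Bigl(1-\frac{\theta n_i}{t\gamma}\Bigr)\le0.
\]

Finally, suppose that $p(x_H,y_H)\,p(x_W,y_W)>0$ for some $x\ne y$. With positive probability these two edges are open, $y$ is glued, all other edges are closed and there are no site sources. Then $Y_H>1$ by~\eqref{equ:Y}. Since $\sigma_W>0$, the derivative is strictly negative on $(0,1)$. \qed

\subsection{Proof of Theorem~\ref{thm-epidemic}}

The complex~\eqref{equ:p} is symmetric, as shown in Section~\ref{sec-illus}, and two housemates in it are connected by edges of both kinds. Let $0\le\theta<\theta'\le1$. By Theorem~\ref{thm-sym}, $f_{\theta'}(s)<f_\theta(s)$ for all $s\in(0,1)$. Now
\[
\P(S_\theta=\infty)=\lim_{s\uparrow1}\,(1-f_\theta(s))\qquad\text{and}\qquad\E[S_\theta]=\lim_{s\uparrow1}\frac{1-f_\theta(s)}{1-s},
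\]
so both quantities are non-decreasing in $\theta$. This proves the assertions for $z$ when $\beta_G=0$ and for $R_*$.

Let $\beta_G>0$. If $z(\theta)=0$, then $z(\theta')\ge z(\theta)$ trivially. If $z(\theta)>0$, consider the continuous function
\[
\zeta\mapsto1-\zeta-f_{\theta'}\bigl(\re^{-\beta_G\zeta}\bigr).
\]
It is positive at $\zeta=z(\theta)$, by~\eqref{equ:z}, and negative at $\zeta=1$. It therefore has a root in $(z(\theta),1)$, and by uniqueness this root is $z(\theta')$.

Since $\rho=z$, the same conclusions hold for $\rho$. For the last assertion, take $\hat\theta$ to be the infimum of $\{\theta:\rho(\theta)>0\}$, or $\hat\theta=1$ if this set is empty. \qed

\section{Discussion}\label{sec-disc}

For Reed--Frost epidemics in the model of~\cite{BBN}, aligning households and workplaces more closely never increases the limiting risk or size of a major outbreak, however incomplete the alignment. This extends the comparison of $z$ and $\rho$ at $\theta=0$ and $\theta=1$ in~\cite{OMT16} to every pair of values. It also shows that the critical value $\hat\theta$ seen numerically in~\cite{BBN} is unique. Since Theorem~\ref{thm-sym} does not involve $\beta_G$, the same ordering holds at every level of global transmission.

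The main case left open is that of a random infectious period. The contact graph is then directed, and the edges leaving an individual are dependent. Our proof needs independent edges in Step~2 of Lemmas~\ref{lem:harris} and~\ref{lem:glue}. It needs undirected edges in~\eqref{equ:psi}, and again to obtain the same $\gamma$ for both kinds of seat in~\eqref{equ:twotype}. Uniformly random vaccination also makes the edges at an individual dependent, so it is not covered either.

Three other questions remain. We have ordered the generating functions of $S_\theta$, and we do not know whether $S_\theta$ is stochastically increasing. We do not know whether Theorem~\ref{thm-general} holds for $\theta<1/2$. Finally, \cite{BBN} also asks about monotonicity in $h$, in $w$ and in the fraction of contacts that are global. Lemmas~\ref{lem:harris} and~\ref{lem:glue} hold in any admissible network and may help with these, but the cancellation in Section~\ref{sec-symproof} is specific to $\theta$.

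\end{document}
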